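\documentclass[11pt,tbtags]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\title[Extinction with an arbitrary catalyst]
{Finite time extinction of super-Brownian motion with an arbitrary catalyst}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the locally finite measures on the line for which catalytic
super-Brownian motion dies out in finite time. The criterion comes from
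two-sided estimates, with constants independent of the catalyst, for a
semilinear heat equation whose absorption coefficient is a measure.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Catalytic super-Brownian motion, introduced by Dawson and Fleischmann
\cite{DF}, describes a population of Brownian particles that branch at a rate
given by a measure $m$, the catalyst. If $m$ is Lebesgue measure, the
population dies out in finite time. If $m$ is a point mass, it never does
\cite{FL}. Dawson, Fleischmann and Mueller \cite{DFM} found a sufficient
condition for finite time extinction, and verified it for stable random
measures and for densities vanishing like a power. For smooth positive
densities, Engl\"ander and Pinsky \cite{EP} related extinction to solutions of
a stationary equation. To our knowledge, the problem of deciding exactly which
measures on the line produce finite time extinction has remained open.

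We solve this problem for all locally finite $m$ and for critical
$(1+\beta)$-stable branching, $0<\beta\le1$. Analytically, it concerns the
solution $U$ of
\[
U_t(x,t)=\tfrac12U_{xx}(x,t)-m(dx)\,U(x,t)^{1+\beta}
\]
with infinite initial values. We define a quantity $T(x,a)$ directly in terms
of $m$, and show that it is the time at which $U(x,\cdot)$ falls to the level
$a$, up to constant factors in the time and in the level. The constants depend
only on $\beta$. Extinction is then certain if and only if $T(0,a)<\infty$ for
every $a>0$.

The sharpest earlier results that we know of for this equation concern a
continuous density that vanishes at one point, in any dimension. There a Dini
condition is decisive, see Shishkov and V\'eron \cite{SV} and Marcus and
Shishkov \cite{MS}. On the line we recover that condition. For general
measures the answer is of a different kind: it can depend on $\beta$, and even
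a Dini condition that holds uniformly at all points does not imply extinction.

Summing time scales over a geometric sequence of levels is an idea of
Kondratiev and V\'eron \cite{KV}, who used it to give a sufficient condition
for extinction under sublinear absorption; see also \cite{BS}. Our local length
scale is a version of the critical radius of a Schr\"odinger potential, compare
\cite{S}, and our selection of points resembles the doubling argument of
\cite{PQS}. The main difficulty is that the relevant point moves as the level
increases, and that it may have to pass through atoms of $m$.

Section~\ref{S:construction} recalls the process and its Feynman--Kac formulas.
The quantity $T$ and the main result, Theorem~\ref{main}, are presented in
Section~\ref{S:main}. We prove the lower bound in Section~\ref{S:lower} and the
upper bound in Section~\ref{S:upper}. In Section~\ref{S:tests} we deduce two
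integral tests, and Section~\ref{S:examples} treats three families of
catalysts.

\section{Construction of catalytic super-Brownian motion}
\label{S:construction}

The material in this section is standard, except that we impose no growth
condition on the catalyst.

Let $m$ be a locally finite nonnegative Borel measure on $\R$, let
$0<\beta\le1$, and put $q:=1+\beta$. Let $B$ be a Brownian motion, started at
$x$ under $\E_x$, with local times $L^y_s$, and set
\[
K_s:=\int_\R L_s^y\,m(dy).
\]
Given a bounded continuous $f\ge0$, we consider bounded nonnegative Borel
solutions of
\begin{equation}\label{mild}
u(x,t)+\E_x\int_0^t u(B_s,t-s)^q\,dK_s=\E_xf(B_t).
\end{equation}
They have the following properties.
\begin{enumerate}
\item
$u$ is continuous on $\R\times[0,\infty)$. Indeed, let $J$ be a bounded open
interval. By the strong Markov property, on $J\times[0,\infty)$ the function
$u$ is a bounded solution of the heat equation with initial values $f$, minus
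the Dirichlet heat potential of $u^q\,m(dy)\,ds$. This potential is continuous,
since $m(J)<\infty$ and the heat kernel at time $s$ is at most $s^{-1/2}$.
\item
The process $u(B_s,t-s)-\int_0^su(B_v,t-v)^q\,dK_v$ is a martingale. Optional
stopping and integration by parts give, for stopping times $\sigma\le t$,
\begin{align}
u(x,t)&=\E_x\Bigl[u(B_\sigma,t-\sigma)
 -\int_0^\sigma u(B_s,t-s)^q\,dK_s\Bigr],\label{additive}\\
u(x,t)&=\E_x\Bigl[u(B_\sigma,t-\sigma)
 \exp\Bigl(-\int_0^\sigma u(B_s,t-s)^\beta\,dK_s\Bigr)\Bigr].\label{FK}
\end{align}
\item\label{comparison}
If $\tilde u$ is a solution for a measure $\tilde m\ge m$ and initial values
$\tilde f\le f$, then $\tilde u\le u$. To see this, write
$u^q-\tilde u^q=h(u-\tilde u)$ with $h\ge0$ bounded. Then
$(u-\tilde u)(B_s,t-s)\exp(-\int_0^sh(B_v,t-v)\,dK_v)$ is a bounded
supermartingale with nonnegative terminal value. In particular, solutions are
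unique.
\end{enumerate}

If $m$ is finite, then $\sup_x\E_xK_t\to0$ as $t\to0$. By the general theory of
superprocesses, see \cite{D} or \cite[Chapter~2]{L}, equation \eqref{mild} then
has a solution, and there is a Markov process $X$ on the finite measures with
\begin{equation}\label{laplace}
\bE_\mu\exp\Bigl(-\int f\,dX_t\Bigr)=\exp\Bigl(-\int u(x,t)\,\mu(dx)\Bigr).
\end{equation}
Here $\mu=X_0$, and the mean of $X_t$ is the heat flow of $\mu$.

For general $m$, consider its restrictions to $[-n,n]$. By \ref{comparison},
the corresponding solutions decrease to a function $u$. Dominated convergence
gives \eqref{additive} for $u$ when $\sigma$ is the minimum of $t$ and the exit
time from a bounded interval, and \eqref{mild} follows by letting the interval
increase to $\R$. The corresponding random measures at time $t$ all have the
same mean, so they are tight, and they converge in law to a random measure
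satisfying \eqref{laplace}. Uniqueness in \eqref{mild} gives the
Chapman--Kolmogorov equations. We call the resulting process $X$ the
super-Brownian motion with catalyst $m$.

The zero measure is absorbing, and we say that $X$ \emph{dies out} if $X_n=0$
for some integer $n$. Let $u_\theta$ be the solution with constant initial
value $\theta>0$. By \ref{comparison}, it is non-decreasing in $\theta$. Since
$u_\theta\le\theta$, the same property shows that it is non-increasing in $t$.
With $U:=\lim_{\theta\to\infty}u_\theta\in[0,\infty]$ we have
\begin{equation}\label{extinction}
\bP_\mu(X_t=0)=\exp\Bigl(-\int U(x,t)\,\mu(dx)\Bigr).
\end{equation}

\section{An extinction criterion for arbitrary catalysts}\label{S:main}

From now on we assume that $m\ne0$. For a point $x\in\R$ and a level $a>0$, let
\[
r=r(x,a):=\sup\bigl\{s>0: a^\beta s\,m((x-s,x+s))\le1\bigr\}.
\]
Then $0<r<\infty$, and
\begin{equation}\label{radius}
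a^\beta r\,m((x-r,x+r))\le1\le a^\beta r\,m([x-r,x+r]).
\end{equation}
Moreover, $r(x,a)\to\infty$ as $a\to0$. With the pair $(x,a)$ we associate the
functions
\[
\ell(y)=\ell_{x,a}(y):=r+|y-x|,\qquad
\kappa(y)=\kappa_{x,a}(y):=\frac{a\,\ell(y)}{r},
\]
and the set
\begin{equation}\label{G}
G=G(x,a):=\Bigl\{y\in\R:\int_{(x,y)}|y-z|\,\kappa(z)^q\,m(dz)\le\kappa(y)\Bigr\}.
\end{equation}
Here $(x,y)$ is the open interval between $x$ and $y$, in either order. On each
side of $x$ the integral is a continuous convex function of $y$, and $\kappa$
is affine. Hence $G$ is a closed interval, and equality holds in \eqref{G} at
its finite endpoints. By \eqref{radius},
\begin{equation}\label{quarter}
[x-r/4,\,x+r/4]\subset G.
\end{equation}

\begin{definition}\label{Dchain}
A pair $(y,b)$ is a \emph{successor} of $(x,a)$ if $y\in G(x,a)$ and
$b\ge8\kappa_{x,a}(y)$. The \emph{duration} of this step is $\ell_{x,a}(y)^2$.
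A \emph{chain} is a finite sequence of pairs, each a successor of the preceding
one, and its duration is the sum of the durations of its steps. We let
$T(x,a)\in(0,\infty]$ be the supremum of the durations of all chains starting
at $(x,a)$.
\end{definition}

The following theorem says that $T(x,\cdot)$ is essentially the inverse
function of $U(x,\cdot)$.

\begin{theorem}\label{main}
Let $m\ne0$ be a locally finite nonnegative Borel measure on $\R$, and let
$0<\beta\le1$. There are constants $c_0,C_0>0$, depending only on $\beta$, such
that for all $x\in\R$ and $a,t>0$,
\begin{align}
U(x,t)&\ge c_0a\qquad\text{if }t<T(x,a)/5,\label{lower}\\
U(x,t)&\le C_0a\qquad\text{if }t>C_0T(x,a).\label{upper}
\end{align}

Moreover, the following statements are equivalent.
\begin{enumerate}
\item\label{all}
$X$ dies out $\bP_\mu$-a.s.\ for every finite $\mu$ with compact support.
\item\label{some}
$X$ dies out $\bP_\mu$-a.s.\ for some finite $\mu\ne0$.
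\item\label{finite}
$T(0,a)<\infty$ for every $a>0$.
\end{enumerate}
Finally, $X$ dies out with positive $\bP_{\delta_x}$-probability if and only if
$T(x,a)<\infty$ for some $a>0$.
\end{theorem}

\begin{remark}
A chain runs backwards in time. The set $G$ is the region in which the catalyst
does not bend the profile $\kappa$ appreciably. A value of order $\kappa(y)$ at
a point $y\in G$ therefore sustains a value of order $a$ at $x$, with a delay
of order $\ell(y)^2$. This explains \eqref{lower}. The content of \eqref{upper}
is that no other mechanism keeps the solution large for much longer.
\end{remark}

\section{The lower bound}\label{S:lower}

In this section and the next, $u=u_\theta$ for an arbitrary $\theta>0$. We put
\[
\ep:=100^{-1/\beta},\qquad c_0:=\ep/8.
\]
For a bounded interval $J=(e,e')$, let
\[
g_J(y,z):=\frac{2(y\wedge z-e)(e'-y\vee z)}{|J|}
\]
be the expected local time at $z$ of $B$, started at $y$, before it leaves $J$.

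\begin{lemma}\label{Lheat}
Let $p\ge0$ be continuous and concave on $\overline J$. Let $v$ be continuous
on $\overline J\times[t_0,t_1]$, with $v_t=\frac12v_{xx}$ in the interior.
Suppose that $0\le v\le p$, and that $v\le u$ on the parabolic boundary. Then
\[
u(y,t)\ge v(y,t)-p(y)\int_Jg_J(z,z)\,p(z)^\beta\,m(dz)
\]
on $\overline J\times[t_0,t_1]$.
\end{lemma}

\begin{proof}
Start $B$ at $y$, and let $\sigma$ be the first $s$ with
$u(B_s,t-s)\ge v(B_s,t-s)$. This happens on the parabolic boundary at the
latest. Before $\sigma$ we have $u\le p$ along the path, so \eqref{additive}
gives
\[
u(y,t)\ge v(y,t)-\int_Jg_J(y,z)\,p(z)^q\,m(dz).
\]
By concavity, $g_J(y,z)p(z)\le g_J(z,z)p(y)$.
\end{proof}

\begin{lemma}\label{Lstep}
Let $(y,b)$ be a successor of $(x,a)$, and let $t\ge0$. If $u(y,t)\ge c_0b$,
then $u(x,t+\ell(y)^2/5)\ge c_0a$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $y\ge x$. Let $e:=x-r$, $e':=\max\{y,x+r\}$ and
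$J:=(e,e')$. Then $|J|\ge\max\{2r,\ell(y)\}$. For $|z-x|<r$ we have
$g_J(z,z)\le4r$ and $\kappa(z)^\beta\le2a^\beta$. For $x+r\le z<y$ we have
$g_J(z,z)=2(y-z)\kappa(z)/\kappa(y)$. Thus \eqref{radius} and \eqref{G} give
\begin{equation}\label{small}
\int_Jg_J(z,z)\,(\ep\kappa(z))^\beta\,m(dz)\le\ep^\beta(8+2)=\frac1{10}.
\end{equation}

Let $p(z):=a(z-e)/r$ on $[e,y]$. If $y<e'$, continue $p$ affinely on $[y,e']$
with $p(e')=0$. Then $p\le\kappa$, and the maximum of $p$ is $p(y)=\kappa(y)$.
For $s\le t$,
\[
\theta\ge u(y,s)\ge c_0b\ge\ep\kappa(y).
\]
We can therefore apply Lemma~\ref{Lheat} on $(e,y)$, and on $(y,e')$ if this
interval is non-empty, with $\ep p$ as both the solution and its majorant. By
\eqref{small},
\[
u(\cdot,t)\ge\tfrac9{10}\ep p\qquad\text{on }\overline J.
\]

Next, let
\[
\psi(z):=\frac{a|J|}{\pi r}\sin\frac{\pi(z-e)}{|J|}.
\]
Since $e'-y\le r$, we have $\psi(z)\le(a/r)\min\{z-e,e'-z\}\le p(z)$. Since
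$r\le|J|/2$, we have $\psi(x)\ge2a/\pi$. Apply Lemma~\ref{Lheat} on $J$ to
\[
v(z,t+s):=\tfrac9{10}\ep\,\psi(z)\exp\bigl(-\pi^2s/(2|J|^2)\bigr),
\]
with the majorant $\frac9{10}\ep\psi$. Using \eqref{small} once more, we obtain
\[
u\bigl(x,t+\ell(y)^2/5\bigr)
\ge\frac9{10}\,\ep\,\frac{2a}{\pi}\Bigl(\exp(-\pi^2/10)-\frac1{10}\Bigr)
\ge\frac{\ep a}8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Take a chain from $(x,a)$ of duration $D>5t$, and choose $\theta$ larger than
its last level. Apply Lemma~\ref{Lstep} repeatedly, beginning with the last
pair at time $0$. This gives $U(x,t)\ge u_\theta(x,D/5)\ge c_0a$.
\end{proof}

Lemma~\ref{Lstep} is also needed for the upper bound. Define
\[
\tau(x,a):=\sup\{t\ge0:u(x,t)\ge c_0a\}\in[0,\infty],
\]
where $\sup\emptyset=0$. The lemma shows that
\begin{equation}\label{monotone}
\tau(y,b)\le\tau(x,a)\qquad\text{if $(y,b)$ is a successor of $(x,a)$.}
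\end{equation}

\section{The upper bound}\label{S:upper}

Starting from a point where $u$ is large, we go backwards in time and construct
a chain along which $u$ remains large. Some steps may use much more time than
their duration. We show that such a step lowers $\tau$ by at least four times
the time that it uses. This limits the total time spent in such steps.

We first need two linear estimates. Fix $(x,a)$ and a number $\eta\ge1$, and
put
\begin{equation}\label{A}
A_s:=\eta^\beta\int_0^s\kappa(B_v)^\beta\,dK_v.
\end{equation}
The hitting time of a point $y$ is denoted by $H_y$.

\begin{lemma}\label{Llinear}
For every $y\in\R$, every bounded stopping time $\sigma$ and every $s>0$,
\begin{align}
\E_y\bigl[\kappa(B_\sigma)e^{-A_\sigma}\bigr]&\le4\kappa(y),\label{lin1}\\
\E_xe^{-A_s}&\le30\,r/\sqrt s.\label{lin2}
\end{align}
If $y$ is a finite endpoint of $G$, then
\begin{equation}\label{lin3}
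\kappa(y)\,\E_xe^{-A_{H_y}}\le a\eta^{-\beta}.
\end{equation}
If $s\ge r^2$ and $D\ge1$, then
\begin{equation}\label{lin4}
\E_x\bigl[\kappa(B_s)e^{-A_s};\,|B_s-x|>2D\sqrt s\,\bigr]\le12a/D^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be the positive function that is constant on $(-\infty,x-r]$ and
satisfies
\[
\varphi''=2\eta^\beta\kappa^\beta\varphi\,1_{[x-r,\infty)}\,m,\qquad
\varphi(x)=a.
\]
It is obtained by solving a linear Volterra equation, and it is convex and
non-decreasing. Its right derivative at $x+r$ is at least $a/(2r)$. This
follows from convexity if $\varphi(x-r)\le a/2$, and from the second inequality
in \eqref{radius} otherwise. Consequently $\varphi\ge\kappa/2$ on $[x,\infty)$.
By the It\^o--Tanaka formula \cite[Chapter~VI]{RY}, $\varphi(B_s)e^{-A_s}$ is a
nonnegative supermartingale.

Let $\tilde\varphi$ be the corresponding function with left and right
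interchanged. Then $2(\varphi+\tilde\varphi)\ge\kappa$ on $\R$, and
$2(\varphi+\tilde\varphi)(x)=4\kappa(x)$. Using the supermartingales from time
$H_x$ on, we get
\[
\E_y\bigl[\kappa(B_\sigma)e^{-A_\sigma}\bigr]
\le4\,\E_y\kappa(B_{\sigma\wedge H_x})=4\kappa(y),
\]
since $\kappa$ is affine on each side of $x$. This is \eqref{lin1}.

If $y$ is the right endpoint of $G$, then
\[
\varphi(y)\ge2\eta^\beta\int_{(x,y)}(y-z)\kappa(z)^\beta\varphi(z)\,m(dz)
\ge\eta^\beta\kappa(y).
\]
Since $\varphi(y)\E_xe^{-A_{H_y}}\le a$, this gives \eqref{lin3}. The left
endpoint is treated with $\tilde\varphi$.

Write $P(s):=\E_xe^{-A_s}$. By \eqref{lin1}, the event $|B_s-x|>\sqrt s/3$
contributes at most $12r/\sqrt s$ to $P(s)$. Given the path up to time $s/2$,
the complementary event has probability at most $2/(3\sqrt\pi)<2/5$. Thus
\[
P(s)\le12r/\sqrt s+\tfrac25P(s/2),
\]
and iteration gives \eqref{lin2}.

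Finally, let $H$ be the first time at which $|B-x|=D\sqrt s$. By \eqref{lin1},
$\E_x[e^{-A_H};H\le s]\le4r/(D\sqrt s)$. On the event in \eqref{lin4} we have
$H\le s$, and $Z:=B_s-B_H$ satisfies $|Z|>D\sqrt s\ge r$. Hence
\[
\kappa(B_s)\le\frac{3a|Z|}r\le\frac{3aZ^2}{rD\sqrt s}.
\]
The conditional expectation of $Z^2$ at time $H$ is at most $s$, and
\eqref{lin4} follows.
\end{proof}

Suppose now that $G$ is bounded, and let $H_{\partial G}$ be the hitting time
of its boundary. The formula
\[
Q_sf(y):=\E_y\bigl[f(B_s)e^{-A_s};\,s<H_{\partial G}\bigr],\qquad y\in G,
\]
defines a self-adjoint contraction semigroup on $L^2(G,dy)$.

\begin{lemma}\label{Lpersist}
There is an absolute constant $\delta>0$ with the following property. If
$s\ge r^2$, $0\le f\le\kappa$ and $Q_sf(x)\ge a/32$, then
$Q_{s'}f(x)\ge\delta a$ for some $s'\ge5s$.
\end{lemma}

\begin{proof}
In this proof $C$ denotes absolute constants. By \eqref{lin4} with $D=28$, we
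may replace $f(z)$ by $0$ for $|z-x|>56\sqrt s$ and still have
$Q_sf(x)\ge a/64$. Then $\|f\|_2\le Cas^{3/4}/r$.

Let $k$ be the density for which $Q_{s/2}h(x)=\int kh\,dy$. By \eqref{lin2} and
the Markov property at time $s/4$, it is bounded by the convolution of the heat
kernel at time $s/4$ with a measure of mass at most $60r/\sqrt s$. Hence
$\|k\|_2\le Crs^{-3/4}$. By the spectral theorem,
\[
F(\xi):=\int_G k\,Q_{(\xi-1/2)s}f\,dy
\]
is analytic for $\operatorname{Re}\xi>1/2$, with $|F|\le Ca$. For real $\xi$ it
equals $Q_{\xi s}f(x)$.

Let $\omega\in(0,1)$ be the harmonic measure of $[5,\infty)$ at the point $1$
in the domain $\{\operatorname{Re}\xi>1/2\}\setminus[5,\infty)$. The maximum
principle for $\log|F|$, that is, the two-constants theorem
\cite[Section~4.3]{R}, gives
\[
a/64\le F(1)\le(Ca)^{1-\omega}\Bigl(\sup_{\xi\ge5}F(\xi)\Bigr)^\omega,
\]
and the lemma follows.
\end{proof}

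Note that $\delta$ does not depend on $\eta$. We now fix $\eta\ge1$, depending
only on $\beta$, such that
\begin{equation}\label{eta}
16\eta^{-\beta}\le1/4,\qquad \delta\eta/4\ge c_0,
\end{equation}
and we put
\begin{equation}\label{constants}
\rho:=16\eta,\qquad\Lambda:=8\rho/c_0,\qquad M:=(1000\Lambda)^2.
\end{equation}

\begin{lemma}\label{Lalternative}
Suppose that $G=G(x,a)$ is bounded, and let $R:=\max_G\ell$. Assume that
$t>MR^2$ and $u(x,t)\ge\rho a$. Then there are a successor $(y,b)$ of $(x,a)$
and a time $S\in(0,MR^2]$ such that $u(y,t-S)\ge\rho b$, and such that one of
the following holds:
\begin{itemize}
\item[(a)] $S=M\ell(y)^2$;
\item[(b)] $\tau(y,b)\le t$ and $\tau(x,a)\ge t+4S$.
\end{itemize}
\end{lemma}

\begin{proof}
If $u(y,t-M\ell(y)^2)\ge8\rho\kappa(y)$ for some $y\in G$, then (a) holds with
$b=8\kappa(y)$. Since $u$ is non-increasing in time, we may thus assume that
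\begin{equation}\label{nofirst}
u(y,t-s)<8\rho\kappa(y)\qquad\text{for }y\in G,\quad0\le s\le M\ell(y)^2.
\end{equation}
Let $S$ be the first $s\in[0,(1000R)^2]$ such that
$u(y,t-s)\ge\rho\Lambda\kappa(y)$ for some $y\in G$. If there is no such $s$,
let $S:=(1000R)^2$. By \eqref{nofirst} we have $S\ge r^2$, and by continuity
\begin{equation}\label{ceiling}
u(y,t-s)\le\rho\Lambda\kappa(y)\qquad\text{for }y\in G,\quad0\le s\le S.
\end{equation}
Put $f:=\min\{u(\cdot,t-S)/(8\rho),\,\kappa\}$. We claim that
\begin{equation}\label{claim}
Q_Sf(x)\ge a/32.
\end{equation}

Start $B$ at $x$. Let $\sigma$ be the minimum of $S$, $H_{\partial G}$ and the
first $s$ with $u(B_s,t-s)\le\eta\kappa(B_s)$. By \eqref{FK} and \eqref{A},
\[
\rho a\le\E_x\bigl[u(B_\sigma,t-\sigma)e^{-A_\sigma}\bigr].
\]
The following four cases cover all paths.
\begin{itemize}
\item
$u(B_\sigma,t-\sigma)\le\eta\kappa(B_\sigma)$. By \eqref{lin1}, the
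contribution to the expectation is at most $4\eta a=\rho a/4$.
\item
$B_\sigma\in\partial G$ and $\sigma\le M\ell(B_\sigma)^2$. By \eqref{nofirst},
\eqref{lin3} and \eqref{eta}, the two endpoints together contribute at most
$16\rho a\eta^{-\beta}\le\rho a/4$.
\item
$\sigma>M\ell(B_\sigma)^2$, and either $B_\sigma\in\partial G$ or $\sigma=S$.
By \eqref{ceiling} and \eqref{lin2}, an endpoint $y$ contributes at most
\[
\rho\Lambda\kappa(y)\,\E_xe^{-A_{M\ell(y)^2}}\le30\rho\Lambda a/\sqrt M.
\]
If $\sigma=S$, then $\kappa(B_S)\le(a/r)\sqrt{S/M}$, and \eqref{lin2} at time
$S$ gives the same bound. The total is at most
$90\rho\Lambda a/\sqrt M\le\rho a/4$.
\item
$\sigma=S<H_{\partial G}$ and $S\le M\ell(B_S)^2$. By \eqref{nofirst} we have
$u(B_S,t-S)=8\rho f(B_S)$, so the contribution is at most $8\rho\,Q_Sf(x)$.
\end{itemize}
Adding these bounds proves \eqref{claim}.

Since $f\le aR/r$ on $G$, \eqref{lin2} gives $Q_Sf(x)\le30aR/\sqrt S$. Together
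with \eqref{claim}, this shows that $\sqrt S\le960R$. By the definition of $S$,
there is therefore a point $y\in G$ with $u(y,t-S)\ge\rho b$, where
$b:=\Lambda\kappa(y)$. The pair $(y,b)$ is a successor of $(x,a)$. By
\eqref{nofirst} we have $u(y,t)<8\rho\kappa(y)=c_0b$, so $\tau(y,b)\le t$.

It remains to estimate $\tau(x,a)$. By Lemma~\ref{Lpersist} there is $s'\ge5S$
with $Q_{s'}f(x)\ge\delta a$. For $0\le s\le s'$, define $Y_s$ by letting
$Y_se^{-A_s}$ be the continuous version of the Brownian martingale
\[
\frac\eta4\,\E_x\bigl[f(B_{s'})e^{-A_{s'}}1_{\{s'<H_{\partial G}\}}
\bigm|\mathcal F_s\bigr],
\]
and let $Z_s:=u(B_s,t-S+s'-s)$. The Markov property and \eqref{lin1} give
$Y_s\le\eta\kappa(B_s)$, and the definition of $f$ gives $Y_{s'}\le Z_{s'}$.
Let $\sigma'\le s'$ be the first time at which $Z\ge Y$. Before that time we
have $Z_s\le\eta\kappa(B_s)$, so \eqref{FK} yields
\[
u(x,t-S+s')\ge\E_x\bigl[Y_{\sigma'}e^{-A_{\sigma'}}\bigr]
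=\frac\eta4\,Q_{s'}f(x)\ge c_0a.
\]
Hence $\tau(x,a)\ge t+4S$, and (b) holds.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Let $T:=T(x,a)<\infty$ and $t_0>4MT$. We show that $u(x,t_0)<\rho a$. Since
$\theta$ is arbitrary, this proves \eqref{upper} with $C_0:=\max\{\rho,4M\}$.

Suppose that $u(x,t_0)\ge\rho a$. A chain from $(x,a)$ can be extended by a
step to any point of the set $G$ of its last pair. For that pair, $G$ is
therefore bounded and $R^2\le T$. Starting with $(x_0,a_0)=(x,a)$, we can thus
apply Lemma~\ref{Lalternative} as long as $t_n>MT$. We obtain a chain
$(x_n,a_n)$ and positive times $t_{n+1}=t_n-S_n$ such that
$u(x_n,t_n)\ge\rho a_n$. Since $a_n\ge8^na$ and $u\le\theta$, the construction
ends at some $N$, and then $t_N\le MT<t_0/4$.

By the definition of $T$, the sum of $S_n$ over the steps of type (a) is at
most $MT<t_0/4$. For the other steps, consider
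\[
\tau_n:=\min\{\tau(x_n,a_n),\,2t_0\}\in[0,2t_0].
\]
This sequence is non-increasing by \eqref{monotone}. Since $S_n\le MT<t_0/4$,
we have $t_n+4S_n\le2t_0$. A step of type (b) therefore satisfies
$\tau_n-\tau_{n+1}\ge4S_n$, so the sum of $S_n$ over these steps is at most
$t_0/2$. Altogether,
\[
t_0=t_N+\sum_{n<N}S_n<\frac{t_0}4+\frac{t_0}4+\frac{t_0}2,
\]
which is impossible.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
By \eqref{lower} and \eqref{upper}, the decreasing limit
$\lim_{t\to\infty}U(x,t)$ is finite if and only if $T(x,a)<\infty$ for some
$a$, and it is zero if and only if $T(x,a)<\infty$ for all $a$. In view of
\eqref{extinction}, this proves the last assertion of the theorem.

Suppose that the limit is zero at one point $x$, and let $I$ be a compact set.
For all small $a$, the set $I$ lies within distance $r(x,a)/4$ of $x$. By
\eqref{quarter}, $(y,16a)$ is then a successor of $(x,a)$ for every $y\in I$,
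so $T(y,16a)\le T(x,a)<\infty$. Thus $U(y,t)\le16C_0a$ for $y\in I$ and
$t>C_0T(x,a)$. It follows that $U(\cdot,t)\to0$ locally uniformly.

This shows that \ref{finite} implies \ref{all}, which clearly implies
\ref{some}. If \ref{some} holds, then \eqref{extinction} shows that the limit
is zero at some point. It is then zero at the origin, which gives
\ref{finite}.
\end{proof}

\section{Integral tests}\label{S:tests}

We say that $m$ has the \emph{extinction property} if the equivalent statements
in Theorem~\ref{main} hold. This section gives one necessary and one sufficient
condition that do not mention chains.

\begin{corollary}[Necessary condition]\label{necessary}
If $m$ has the extinction property, then
\[
x\mapsto\int_0^1s\,\log^+\frac1{m((x-s,x+s))}\,ds
\]
is locally bounded.
\end{corollary}

\begin{proof}
Given a compact set, the preceding proof provides $a\le1$ such that
$T(\cdot,a)$ is bounded on it. The pairs $(x,8^ka)$ form chains, so
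\[
T(x,a)\ge\sum_{k\ge0}r(x,8^ka)^2
\ge\int_0^12s\,\#\{k\ge0:r(x,8^ka)\ge s\}\,ds.
\]
For $s\le1$ we have $r(x,8^ka)\ge s$ whenever $8^{\beta k}m((x-s,x+s))\le1$.
The number of such $k$ is at least $\log^+(1/m((x-s,x+s)))/(\beta\log8)$.
\end{proof}

For a chain $(x_k,a_k)$ we write $r_k$, $\ell_k$ and $\kappa_k$ for the objects
associated with its $k$th pair, and we set
\[
s_k:=\ell_k(x_{k+1}),\qquad b_k:=\kappa_k(x_{k+1}).
\]
The duration of the chain is $\sum s_k^2$. We have $b_0\ge a_0$ and
$b_{k+1}\ge8b_k$.

\begin{lemma}\label{Linterval}
For each step there is an open interval $I_k\subset[x_k-s_k,x_k+s_k]$ of length
$s_k/4$ such that
\begin{equation}\label{interval}
b_k^\beta s_k\,m(I_k)\le128.
\end{equation}
The midpoint of $I_k$ lies on the segment from $x_k$ to $x_{k+1}$, and
$\kappa_k\ge b_k/2$ there.
\end{lemma}

\begin{proof}
If $|x_{k+1}-x_k|\le r_k$, centre $I_k$ at $x_k$. Then $s_k\le2r_k$ and
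$b_k\le2a_k$, and \eqref{radius} applies. Otherwise, centre $I_k$ at the
midpoint of the segment. For $z\in I_k$ we then have $|x_{k+1}-z|\ge s_k/8$ and
$\kappa_k(z)\ge b_k/4$, and \eqref{G} applies.
\end{proof}

\begin{corollary}[Sufficient condition]\label{sufficient}
Let $0\le\alpha<2$, and let $V\ge0$ be non-increasing on $(0,1]$ with
$\int_0^1sV(s)\,ds<\infty$. If
\[
m((x-s,x+s))\ge(1+|x|)^{-\alpha}e^{-V(s)}
\qquad\text{for }x\in\R,\quad0<s\le1,
\]
then $m$ has the extinction property.
\end{corollary}

\begin{proof}
Consider a chain from $(0,a)$. The constants below do not depend on the chain.
If $s_k\ge8$, then $I_k$ contains at least $s_k/16$ disjoint open intervals of
length $2$, and \eqref{interval} gives
\begin{equation}\label{largestep}
s_k^2\le C\,8^{-\beta k}(1+|x_k|+s_k)^\alpha.
\end{equation}
Hence $s_k\le C(1+|x_k|)^{\alpha/2}$ for all $k$, and
$(1+|x_k|)^{1-\alpha/2}$ increases by at most a constant in each step. Thus
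$1+|x_k|+s_k\le C(k+1)^{2/(2-\alpha)}$.

Put $W(s):=V(s)+\log(1/s)$. By \eqref{largestep}, and then by \eqref{interval},
there is $k_0\ge1$, independent of the chain, such that $s_k<8$ and
$W(s_k/8)\ge\beta k$ for $k\ge k_0$. At most $W(s)/\beta$ of these indices
satisfy $s_k/8>s$. Therefore
\[
\sum_ks_k^2\le C+\frac{128}\beta\int_0^1sW(s)\,ds<\infty.\qedhere
\]
\end{proof}

\section{Examples}\label{S:examples}

The first two examples relate the integral tests to earlier work. The third is
decided by neither test.

\subsection{A density vanishing at one point}
Let $m(dx)=e^{-V(|x|)}\,dx$, where $V\ge0$ is non-increasing on $(0,\infty)$.
Then $m((-s,s))\le2se^{-V(s)}$, and $m((x-s,x+s))\ge\frac s2e^{-V(s/2)}$ for
every $x$. By Corollaries~\ref{necessary} and~\ref{sufficient}, $m$ has the
extinction property if and only if
\[
\int_0^1sV(s)\,ds<\infty.
\]
With $V(s)=\omega(s)/s^2$, this is the Dini condition of \cite{SV} and
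\cite{MS}.

\subsection{Stable catalysts}
Let $m$ be a stable random measure of index $\nu\in(0,1)$, so that
$\E e^{-\lambda m(I)}=\exp(-|I|\lambda^\nu)$. The probability that $m(I)\le h$
is at most $\exp(1-|I|h^{-\nu})$. Applying the Borel--Cantelli lemma to the
dyadic intervals, we find a.s.\ a constant $c>0$ such that
\[
m((x-s,x+s))\ge c\,s^{2/\nu}(1+|x|)^{-1}\qquad\text{for }x\in\R,\quad0<s\le1.
\]
Corollary~\ref{sufficient} thus contains the extinction theorem of \cite{DFM}
for these catalysts.

\subsection{Weak intervals separated by atoms}
Fix $\gamma>1$. For $n\ge0$, let $z_n:=\gamma^{-n/2}$ and
$J_n:=(z_{n+1},z_n)$. Let $m$ have an atom of mass $z_n$ at each $z_n$, the
density $\exp(-\gamma^n)$ on $J_n$, and the density $1$ outside $[0,1]$. Below,
$c$ and $C$ are positive constants that may depend on $\beta$ and $\gamma$.

For every bounded open interval $I$,
\begin{equation}\label{dichotomy}
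\text{either}\quad I\subset J_n\text{ for some }n,
\quad\text{or}\quad m(I)\ge c|I|.
\end{equation}
This is clear if half of $I$ lies outside $[0,1]$. Otherwise, if $I$ is
contained in no $J_n$, it contains an atom, and the largest one has mass at
least $\gamma^{-1/2}|I|/2$.

Since $|J_n|^2\gamma^n$ is constant, \eqref{dichotomy} shows that the integral
in Corollary~\ref{necessary} is bounded on $\R$. On the other hand, a function
$V$ as in Corollary~\ref{sufficient} would have to satisfy $V(s)\ge c/s^2$ for
small $s$, so that corollary does not apply.

\begin{theorem}\label{beta}
This catalyst has the extinction property if $1+\beta>\gamma$, and does not
have it if $1+\beta<\gamma$.
\end{theorem}

\begin{proof}
Suppose first that $q<\gamma$, and choose $\lambda\in(q/\gamma,1)$. Let $y_n$
be the midpoint of $J_n$, put $h_n:=\exp(\gamma^n/2)$, and let $n$ be large.
For $a\le h_n$ we have $r(y_n,a)\ge|J_n|/2$. A chain can therefore go from
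$(y_n,h_n^\lambda)$ to $(y_n,h_n)$ in at least $c\gamma^n$ steps, with total
duration at least $c$. By \eqref{G}, the pair $(z_{n+1},16h_n)$ is a successor
of $(y_n,h_n)$. Its radius is at least $ch_n^{-\beta}$, so its function
$\kappa$ satisfies
\[
8\kappa\le Ch_n^q\le h_{n+1}^\lambda\qquad\text{on }J_{n+1}.
\]
The density on $J_{n+1}$ is $h_{n+1}^{-2}$, so $(y_{n+1},h_{n+1}^\lambda)$ is a
successor of this pair. Repeating the construction, we find that
$T(y_n,h_n^\lambda)=\infty$. By \eqref{lower}, the extinction property fails.

Now suppose that $q>\gamma$, and consider a chain from $(0,a)$. Follow the
polygonal path through $x_0,x_1,\dots$, and assign the level $\kappa_k(z)$ to
the point $z$ of the $k$th segment. The level increases along the path, with
slope $p_k:=a_k/r_k$ on the $k$th segment. By \eqref{radius} we have
$r_{k+1}\le s_k$, so $p_{k+1}\ge8p_k$.

We claim that if the path visits an atom $z$ of mass $w$ at level $h$, then its
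level at every later point $z'$ is at least
\begin{equation}\label{crossing}
wh^q|z'-z|.
\end{equation}
Let the visit take place on the $k$th segment. If $z=x_k$, then \eqref{radius}
gives $p_k\ge wh^q$, and the claim follows. Otherwise, \eqref{G} gives the
claim on the rest of that segment. In particular,
$a_{k+1}\ge\max\{h,\,wh^q|x_{k+1}-z|\}$. By \eqref{radius},
\[
r_{k+1}\le\max\bigl\{|x_{k+1}-z|,\;(wa_{k+1}^\beta)^{-1}\bigr\}.
\]
Hence $p_{k+1}\ge wh^q$, which gives the claim on the later segments.

Call the $k$th step \emph{long} if $s_k^2\ge b_k^{-\beta/2}$ and $b_k\ge b_*$,
where $b_*$ is a large constant. By \eqref{interval}, \eqref{dichotomy} and the
geometric growth of $b_k$, the total duration of the other steps has a bound
that does not depend on the chain. For a long step, the same two facts show
that $I_k\subset J_{n_k}$ for some $n_k$, and that
\begin{equation}\label{long}
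s_k^2\le16\gamma^{-n_k},\qquad \log b_k\le C\gamma^{n_k}.
\end{equation}

If there are long steps, let $j$ be the last one, and let $i$ be a long step
with $n_i<n_j$. On its way from the midpoint of $I_i$ to that of $I_j$, the
path visits $z_{n_i+1},\dots,z_{n_j}$. Let $v_n$ be the level at the first such
visit to $z_n$. By \eqref{crossing}, $v_{n+1}\ge cz_n^2v_n^q$. For a
sufficiently small constant $c'\le1$, the numbers
$\tilde v_n:=c'z_n^{2/\beta}v_n$ therefore satisfy
$\tilde v_{n+1}\ge\tilde v_n^{\,q}$. Since $v_{n_i+1}\ge b_i/2$ and
$z_{n_i+1}\ge cs_i\ge cb_i^{-\beta/4}$, we have
$\tilde v_{n_i+1}\ge b_i^{1/3}$ if $b_*$ is large enough. As
$b_j\ge\tilde v_{n_j}$, it follows that $\log b_i\le Cq^{n_i-n_j}\log b_j$.
Using also $b_i\le b_j$ and \eqref{long}, we obtain
\[
\log b_i\le C\gamma^{n_j}\min\{1,q^{n_i-n_j}\}
\]
for every long step $i$. The numbers $\log b_i$ are at least $1$ and differ by
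at least $\log8$. Hence at most $C\gamma^{n_j}\min\{1,q^{n-n_j}\}$ long steps
have $n_i=n$. By \eqref{long}, the long steps have total duration at most
\[
C\sum_{n\le n_j}(\gamma/q)^{n_j-n}+C\sum_{n>n_j}\gamma^{n_j-n}\le C.
\]
Thus $T(0,a)<\infty$ for every $a>0$.
\end{proof}

\begin{remark}
For $\gamma=3/2$, the process with finite variance branching ($\beta=1$) dies
out almost surely from every compactly supported initial measure, whereas for
$\beta<1/2$ it survives with positive probability. No condition on $m$ that is
independent of $\beta$ can therefore characterize the extinction property.
\end{remark}

\end{document}
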